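\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Truthful Allocation for Two Additive Players:\\
A Short Proof of the Picking-Exchange Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic mechanisms that divide a set of indivisible items between two additive players, without money and without discarding any item. Amanatidis, Birmpas, Christodoulou and Markakis proved that every truthful mechanism of this kind is a \emph{picking-exchange mechanism}. We give a short, self-contained proof of their theorem in full generality, ties included. Following an idea of Gibbard from randomized voting, we let each player reverse a single comparison between two sets of items, and we carry out the two reversals in both orders. The resulting linear identity identifies the exchange deals and shows that every other item responds to at most one player.
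\end{abstract}

\section{Introduction}\label{sec:intro}

Two players have to share a set of indivisible items. Each of them reports an additive valuation, every item must go to one of them, and no payments are allowed. Which allocation rules make honest reporting a dominant strategy?

Two kinds of rules come to mind. One can let a player pick his favorite bundle from a fixed list. One can also endow the players with some items and propose fixed, disjoint swaps, each of which takes place if both players want it. \citet{ABCM17} proved that there is nothing else: a truthful mechanism splits the items in advance into a part where player 1 picks, a part where player 2 picks, and a part where they swap. From this they derived tight limits on the fairness of truthful mechanisms, for instance that none guarantees envy-freeness up to one item when there are five or more items.

The statement is simple, but its proof is long. It reconstructs the mechanism from the sets that each player \emph{controls}, that is, can secure by bidding high enough on them. This takes fifteen lemmas, many of them proved through a chain of specially designed profiles, and an induction over unions of minimal exchanges. Our purpose is to obtain the same theorem from one elementary identity.

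\subsection{Contribution}

We give a new proof of the characterization (Theorem \ref{thm:main}), with the same hypotheses and the same conclusion. No earlier result is used in it.

The proof looks at the smallest possible change in a report. In such a change, which we call a \emph{flip}, a player reverses his preference between two disjoint sets and keeps his preference between any other two disjoint sets. By truthfulness, a flip either swaps these two sets or does nothing. If each player makes a flip, the final allocation is the same whoever goes first. This gives the Square Lemma (Lemma \ref{lem:square}): the effect of a flip does not depend on the other player, unless it concerns a swap that needs the consent of both.

The swaps that need the consent of both turn out to be the exchange deals, and the items outside them are either picked or never move. We therefore need no notion of control, no minimal exchanges and no induction. A single perturbation at the end takes care of ties.

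\subsection{Related Work}\label{subsec:relwork}

The theorem and the class of picking-exchange mechanisms are due to \citet{ABCM17}, and theirs is the only earlier proof of the full statement that we know of. The case of two items had been settled by \citet{CKKK09}, and the exchange part is related to the fixed deal exchange rules of \citet{Papai07}. Later papers use the theorem as a black box, to rule out weaker forms of envy-freeness \citep{BT24}, to treat chores \citep{LTWWYZ25}, and to bound welfare under random valuations \citep{HPZ26}. \citet{BM24} extend the approach through control to any number of players, assuming neutrality and nonbossiness.

Our method comes from social choice. \citet{Gibbard77} showed that a strategyproof randomized voting rule is a mixture of rules that listen to one voter and rules that choose between two fixed alternatives. His proof studies the effect of swapping two adjacent alternatives in one ranking, and shows that the other voters influence this effect only through their comparison of the same pair. The Square Lemma adapts that argument, and its idea should be credited to him. His theorem itself does not apply here, since it requires all rankings of the outcomes to be admissible. With additive valuations, moreover, one flip may reverse many pairs of allocations at once. What rescues the argument is that all these pairs differ by the same vector.

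Two further ingredients are borrowed. Moving between types along a segment in general position is a standard device in the study of local incentive constraints \citep[see][]{Carroll12}. The monotonicity property in Lemma \ref{lem:basic}(c) is also standard. \citet{ABCM17} use it repeatedly, in particular to show that every outcome occurs at a profile without ties, and our last step is a local version of that observation.

Finally, there are related decompositions in other models. \citet{BMN05} characterize strategyproof rules for choosing a subset of objects under constraints. Their voters may regard any object as good or bad, whereas our two players have opposite interests in every item. For divisible goods and two players, \citet{FWVP24} show that a smooth, anonymous, truthful mechanism is an average of two picking rules.

\section{Preliminaries and Notation}\label{sec:notation}

Let $M=\{1,\ldots,m\}$ be the set of items. As in \citet{ABCM17}, a \emph{valuation} is a vector $w\in(0,\infty)^m$, and $w(S)=\sum_{j\in S}w_j$ for $S\subseteq M$. A \emph{profile} $(u,v)$ consists of a valuation $u$ of player 1 and a valuation $v$ of player 2. A valuation is \emph{strict} if it gives different values to different sets, and a profile is strict if both its valuations are. The strict valuations are those outside finitely many hyperplanes, so they are dense.

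\begin{definition}
A \emph{mechanism} assigns to each profile $(u,v)$ a partition $(X_1(u,v),X_2(u,v))$ of $M$, where parts may be empty. It is \emph{truthful} if for all valuations $u,u',v,v'$,
\[
u(X_1(u,v))\ge u(X_1(u',v))\quad\text{and}\quad v(X_2(u,v))\ge v(X_2(u,v')).
\]
\end{definition}

We encode the allocation by the indicator vector $x(u,v)\in\{0,1\}^m$ of $X_1(u,v)$.

A \emph{deal} is a pair $d=(S,T)$ of disjoint nonempty sets of items, read as ``player 1 gives $S$ and receives $T$''. We identify it with the vector $\mathbf 1_T-\mathbf 1_S$. Thus $-d=(T,S)$, and two deals $d,e$ are linearly independent unless $e=\pm d$. Player 1 \emph{accepts} $d$ if $u(T)>u(S)$, and player 2 accepts $d$ if $v(S)>v(T)$. A player \emph{rejects} $d$ if he accepts $-d$. Under a strict valuation, every deal is either accepted or rejected. A deal is \emph{favorable} if both players accept it, and \emph{unfavorable} if at least one rejects it.

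Renaming the players replaces $x$ by $\mathbf 1-x$ and $d$ by $-d$. This is the symmetry to which we appeal below.

\section{Characterization of Truthful Mechanisms}\label{sec:char}

Subsection \ref{subsec:class} recalls the class of mechanisms in question. Subsection \ref{subsec:proof} states the characterization and contains the whole proof of the main theorem.

\subsection{The Class of Picking-Exchange Mechanisms}\label{subsec:class}

A \emph{set of offers} on a nonempty set $N$ is a family of proper subsets of $N$ with union $N$ and empty intersection. By convention, the only set of offers on $\emptyset$ is $\{\emptyset\}$. Given disjoint sets $E_1,E_2$, a possibly empty set of deals $\{(S_1,T_1),\ldots,(S_k,T_k)\}$ is \emph{valid} on $(E_1,E_2)$ if the $S_\ell$ are pairwise disjoint subsets of $E_1$ and the $T_\ell$ are pairwise disjoint subsets of $E_2$.

\begin{definition}[\citealp{ABCM17}]\label{def:pe}
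Take a partition $(N_1,N_2,E_1,E_2)$ of $M$, a set of offers $\mathcal O_i$ on each $N_i$, and a valid set of deals $D=\{(S_1,T_1),\ldots,(S_k,T_k)\}$ on $(E_1,E_2)$. A mechanism is a \emph{picking-exchange mechanism} with these data if the following hold at every profile.
\begin{enumerate}
\item[(P)] For $i\in\{1,2\}$, the set $X_i\cap N_i$ is a member of $\mathcal O_i$ of maximum value for player $i$.
\item[(E)] For some $I\subseteq\{1,\ldots,k\}$ that includes the index of every favorable deal of $D$ and of no unfavorable one,
\[
X_1\cap(E_1\cup E_2)=\Big(E_1\setminus\bigcup_{\ell\in I}S_\ell\Big)\cup\bigcup_{\ell\in I}T_\ell .
\]
\end{enumerate}
\end{definition}

The next example shows the local behavior from which we will recover this structure.

\begin{example}
Let $m=5$. Player 1 picks one of $\{1,2\}$ and $\{3\}$, and player 2 gets the other. In addition, player 1 owns item 4, player 2 owns item 5, and they swap these items if both gain. Suppose that $u$ moves continuously and passes through a single tie. If the tie is $u_1+u_2=u_3$, the allocation changes whatever $v$ is. If it is $u_4=u_5$, the allocation changes exactly when $v_4>v_5$. At any other tie nothing happens. So the exchange deal is the only tie at which the other player has a say.
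\end{example}

\subsection{From Truthfulness to Picking and Exchanging}\label{subsec:proof}

The characterization has two directions. We record the easy one for completeness and prove it in Appendix \ref{app:easy}.

\begin{theorem}[\citealp{ABCM17}]\label{thm:easy}
If valuations and reports are required to be strict, then all picking-exchange mechanisms are truthful.
\end{theorem}

The main theorem is the other direction, in which ties are allowed.

\begin{theorem}[\citealp{ABCM17}]\label{thm:main}
If a mechanism is truthful, then it is a picking-exchange mechanism.
\end{theorem}

From now on we fix a truthful mechanism. We first establish (E) and (P) at strict profiles, and then pass to all profiles.

\subsubsection{The Notion of a Flip}

Two strict valuations of a player are \emph{equivalent} if he accepts the same deals under both.

\begin{definition}
A \emph{$d$-flip} of a player is a pair $(w,w')$ of strict valuations such that $d$ is the only deal that he rejects under $w$ and accepts under $w'$.
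\end{definition}

So in a $d$-flip the player changes his mind about $d$ and $-d$ and about no other deal. The reverse pair $(w',w)$ is a $(-d)$-flip.

\begin{lemma}\label{lem:basic}
Fix any report of one player, and let the other change his report from $w$ to a strict valuation $w'$.
\begin{enumerate}
\item[(a)] If $w$ is strict and equivalent to $w'$, the allocation does not change.
\item[(b)] If $(w,w')$ is a $d$-flip, then $x$ changes by $0$ or by $d$.
\item[(c)] If $w'_j\ge w_j$ for the items that he holds under $w$, and $w'_j\le w_j$ for all other items, the allocation does not change.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, let it be player 1 who changes his report, and suppose that $\delta=x(w',v)-x(w,v)$ is nonzero. Truthfulness gives
\[
w\cdot\delta\le 0\le w'\cdot\delta .
\]
As values are positive, $\delta$ has both an entry $-1$ and an entry $1$, so it is a deal. As $w'$ is strict, $w'\cdot\delta>0$. If $w$ is strict too, then $\delta$ is rejected under $w$ and accepted under $w'$, which proves (a) and (b). In case (c) we have $(w'-w)\cdot\delta\le0$, and so $w'\cdot\delta\le 0$, a contradiction.
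\end{proof}

Any change between strict reports can be broken into flips.

\begin{lemma}\label{lem:walk}
Let $w,w'$ be strict valuations of a player. There are strict valuations $w^0,\ldots,w^r$, lying in this order on a translate of the segment from $w$ to $w'$, such that $w^0$ is equivalent to $w$, $w^r$ is equivalent to $w'$, and each $(w^{t-1},w^t)$ is a flip. One of these is a $d$-flip if and only if the player rejects $d$ under $w$ and accepts it under $w'$.
\end{lemma}

\begin{proof}
For deals $e\ne\pm d$, the hyperplanes $d^\perp$ and $e^\perp$ intersect in codimension two. Hence the translation vectors that make the segment meet such an intersection lie in finitely many affine hyperplanes. Translate by a vector outside these, so small that each endpoint is replaced by an equivalent valuation. The new segment crosses the hyperplanes $d^\perp$ one at a time. It crosses $d^\perp$ once if its endpoints disagree about $d$, and otherwise not at all. Choose an interior point of each piece into which the crossings cut it.
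\end{proof}

We call such a sequence a \emph{walk} from $w$ to $w'$. Every deal $d$ is rejected under some strict valuation and accepted under another, so both players have $d$-flips.

\subsubsection{Letting Both Players Flip}

A flip is \emph{effective} against a report of the other player if it changes the allocation when that report is held fixed. A flip and its reverse are effective against the same reports.

\begin{definition}
A deal $d$ is \emph{bilateral} if every $d$-flip, of either player, is effective against exactly those strict reports under which the other player accepts $d$.
\end{definition}

The following lemma is the heart of the proof.

\begin{lemma}[Square Lemma]\label{lem:square}
If neither $d$ nor $-d$ is bilateral, then each $d$-flip is effective against all strict reports of the other player or against none.
\end{lemma}

\begin{proof}
Take a $d$-flip $(u,u')$ of player 1 and an $e$-flip $(v,v')$ of player 2. Let $\alpha(\cdot)\in\{0,1\}$ indicate whether the first flip is effective against a given report, and let $\beta(\cdot)$ do the same for the second. Using Lemma \ref{lem:basic}(b), we compute $x(u',v')-x(u,v)$ in both orders and obtain $\alpha(v)d+\beta(u')e=\beta(u)e+\alpha(v')d$. That is,
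\begin{equation}\label{eq:square}
\big(\alpha(v')-\alpha(v)\big)\,d=\big(\beta(u')-\beta(u)\big)\,e .
\end{equation}

If $e\neq\pm d$, linear independence gives $\alpha(v')=\alpha(v)$. Two strict reports of player 2 that agree about $d$ are joined by a walk with no $(\pm d)$-flips, so $\alpha$ takes the same value on them. By symmetry, then, the effectiveness of a given $d$-flip of either player depends only on whether the other player accepts $d$. Define the \emph{gap} of the flip as its indicator when the other player accepts $d$, minus its indicator when he rejects $d$.

For $e=d$, identity \eqref{eq:square} says that every $d$-flip of player 1 has the same gap as every $d$-flip of player 2. Since both players have $d$-flips, all $d$-flips have one common gap. If it is $1$, then $d$ is bilateral. If it is $-1$, then reversing the flips shows that $-d$ is bilateral. So it is $0$, which is the claim.
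\end{proof}

\subsubsection{Finding the Exchange Component}

Let $D=\{(S_1,T_1),\ldots,(S_k,T_k)\}$ be the set of bilateral deals. Their definition only describes the mechanism next to a tie, but monotonicity carries this description to every strict profile. To \emph{boost} an item $j$ in a valuation $w$ means to add $w(M)$ to $w_j$. Then $j$ is worth more than all other items together, and a strict valuation remains strict.

\begin{lemma}\label{lem:exchange}
Let $d=(S,T)\in D$. At every strict profile,
\begin{equation}\label{eq:exchange}
X_1\cap(S\cup T)=
\begin{cases}
T & \text{if $d$ is favorable,}\\
S & \text{otherwise.}
\end{cases}
\end{equation}
Moreover, no item is involved in two different deals of $D$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be strict, and suppose first that player 2 accepts $d$. Write $\{S,T\}=\{P,Q\}$ with $u(P)>u(Q)$. We must show that player 1 holds all of $P$ and none of $Q$. Choose $j\in Q$ and walk from $u$ to the valuation obtained by boosting $j$. At some flip $(w,w')$ of this walk, his preference switches from $P$ to $Q$. This is a $d$-flip or the reverse of one, so it is effective against $v$: it takes $P$ from player 1 and gives him $Q$. Hence under $w$ he holds all of $P$ and none of $Q$. Going back from $w$ to the start of the walk only lowers his value for $j$, an item that he does not hold. By Lemma \ref{lem:basic}(c) and (a), he has the same bundle under $u$ as under $w$.

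By symmetry, \eqref{eq:exchange} also holds whenever player 1 accepts $d$. Suppose now that both players reject $d$. If player 1 held an item of $T$, boosting it would make him accept $d$ without changing the allocation, by Lemma \ref{lem:basic}(c). Since player 2 still rejects $d$, this contradicts the case just settled. Likewise player 2 holds no item of $S$, and \eqref{eq:exchange} follows.

Finally, let $d,e\in D$ both involve item $j$. Perform a $d$-flip of player 1 against a strict report under which player 2 accepts $d$. This moves $j$. By \eqref{eq:exchange} applied to $e$, player 1 must have changed his mind about $e$, so $e=\pm d$. But $-d$ is not bilateral, because the reverse flip is effective although player 2 rejects $-d$. Thus $e=d$.
\end{proof}

\subsubsection{Finding the Picking Component}

We turn to the remaining items. All valuations in this part are strict.

\begin{lemma}\label{lem:one}
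If item $j$ is involved in no deal of $D$, then $x_j(u,v)$ is a function of $u$ alone or of $v$ alone.
\end{lemma}

\begin{proof}
The change in $x_j$ caused by a $d$-flip of player 1 does not depend on $v$. Indeed, it is zero if $d$ does not involve $j$, and otherwise the Square Lemma applies. Summing along a walk, we see that $x_j(u,v)-x_j(\bar u,v)$ does not depend on $v$, for any $u$ and $\bar u$.

If all these differences are zero, then $x_j$ is a function of $v$ alone. Otherwise one of them equals $1$. For the corresponding $\bar u$ this forces $x_j(\bar u,v)=0$ for all $v$. Then $x_j(u,v)=x_j(u,v)-x_j(\bar u,v)$ is a function of $u$ alone.
\end{proof}

We can now name the data of Definition \ref{def:pe}. Consider an item involved in no deal of $D$. If it goes to player $i$ at all strict profiles, put it in $E_i$. Otherwise its owner is a nonconstant function of the report of exactly one player $i$, and we put it in $N_i$. Then add all the sets $S_\ell$ to $E_1$ and all the sets $T_\ell$ to $E_2$. By Lemma \ref{lem:exchange}, $(N_1,N_2,E_1,E_2)$ is a partition of $M$, the set $D$ is valid on $(E_1,E_2)$, and (E) holds at strict profiles. Finally, let
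\[
\mathcal O_i=\{X_i(u,v)\cap N_i \mid (u,v)\text{ is strict}\}.
\]

\begin{lemma}\label{lem:picking}
Condition \textup{(P)} holds at strict profiles, and $\mathcal O_i$ is a set of offers on $N_i$.
\end{lemma}

\begin{proof}
By symmetry, let $i=1$. Since $X_1(u,v)\cap N_1$ does not depend on $v$, we may choose $v$ freely. Take one under which player 2 rejects every deal of $D$, by making the items of $E_2$ much more valuable than those of $E_1$. Against this $v$, player 1 can obtain any member of $\mathcal O_1$, and his report has no effect outside $N_1$. Truthfulness now gives (P).

Each item of $N_1$ goes sometimes to one player and sometimes to the other, so $\mathcal O_1$ has union $N_1$ and empty intersection. If $N_1$ itself is in $\mathcal O_1$, then by (P) player 1 always receives it, which is possible only if $N_1=\emptyset$.
\end{proof}

\subsubsection{Allowing Ties}

It remains to check that the same data work at every profile.

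\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $(u,v)$ be any profile. Slightly raise the values of player 1 for the items that he holds, and slightly lower his other values, so as to obtain a strict valuation $u'$. This is possible because strict valuations are dense. Then do the same for player 2 to obtain a strict $v'$. By Lemma \ref{lem:basic}(c), neither step changes the allocation. We take the changes so small that every strict preference between two sets under $u$ or $v$ persists under $u'$ or $v'$, respectively.

The allocation satisfies (P) and (E) at the strict profile $(u',v')$. An offer that player $i$ strictly prefers to $X_i\cap N_i$ at $(u,v)$ would still be strictly preferred at $(u',v')$, so there is none. A deal that is favorable at $(u,v)$ is favorable at $(u',v')$, and an unfavorable one remains unfavorable. Hence (P) and (E) hold at $(u,v)$, with the same set $I$.
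\end{proof}

\section{Discussion}

Identity \eqref{eq:square} explains why picking and exchanging are the only options. One player can influence the effect of the other's flip only by changing his mind about the very same two sets, and such a pair of sets is then an exchange deal. Since only the last step of the proof involves ties, the argument also covers mechanisms that are defined on strict profiles alone.

The assumptions that there are two players and that all items are allocated enter through Lemma \ref{lem:basic}, where one player's bundle determines the whole allocation. Without them, a flip still changes the bundle of the flipping player in at most one way, but it may also rearrange the other items. It would be interesting to know how much of the structure of such mechanisms can still be recovered from pairs of flips.

\appendix
\section{Deferred Material from Section \ref{sec:char}}\label{app:easy}

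\begin{proof}[\textbf{Proof of Theorem \ref{thm:easy}}]
By symmetry, consider player 1, and fix a strict report of player 2. This report determines the allocation of $N_2$, and the items of $E_1\cup E_2$ outside the deals never move. From $N_1$ player 1 always receives an offer, and the truth gives him the best one. A deal that player 2 rejects is never performed. Under the truth, a deal that player 2 accepts is performed exactly when it benefits player 1. So the truth is optimal on each of these disjoint groups of items, and by additivity it is optimal overall.
\end{proof}

\end{document}
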